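\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A (Amann)}
\theoremstyle{definition}
\newtheorem*{defi}{Definition (weak $W^s_p$-solution)}
\newtheorem{rem}{Remark}
\newtheorem*{exam}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\underline d}
\DeclareMathOperator{\divv}{div}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{A short proof of global existence for mass action reaction-diffusion
systems with concentration-dependent diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bothe and Rolland proved that the reaction-diffusion system for
$A_1+A_2\rightleftharpoons A_3$ has global classical solutions if $N\leq5$ and the
diffusivities depend on time, space and all concentrations, or if $N\leq 9$ and they
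have the form $d_i(c_i)$. The diffusivities are bounded from below, but not from above.
We give a short proof which treats both cases at once and works for general
diffusivities in all dimensions $N\leq 11$. The equations are tested with powers
inversely proportional to the molar masses. This removes the quadratic term and leaves
a single inequality between moments, whose iteration leads from the conservation of mass
to a uniform bound. For networks of reactions $A_i+A_j\rightleftharpoons A_k$ we obtain
global existence for $N\leq4$ in general and for $N\leq 6$ in the case $d_i(c_i)$, one
dimension more in each case than Bothe and Rolland.
\end{abstract}

\section{Introduction}
The concentrations $c=(c_1,\ldots,c_P)$ of chemical species $A_1,\ldots,A_P$ which react
and undergo Fickian diffusion in a closed vessel $\Omega\subset\R^N$ are governed by
\begin{equation}\label{syst}
\left\{
\begin{array}{rcll}
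\partial_t c_i-\divv\big(d_i(t,x,c)\nabla c_i\big)&=&f_i(c)
   &\mbox{ on }(0,+\infty)\times\Omega,\\[0.5ex]
\partial_\nu c_i&=&0&\mbox{ on }(0,+\infty)\times\partial\Omega,\\[0.5ex]
c_i(0,\cdot)&=&c_{0,i}&\mbox{ on }\Omega,
\end{array}
\right.
\qquad i=1,\ldots,P.
\end{equation}
In real mixtures the diffusivities $d_i$ vary with the composition; see the discussion
in \cite{BR}. The basic nonlinear example is the reaction
$A_1+A_2\rightleftharpoons A_3$ with mass action kinetics, that is, $P=3$ and
\begin{equation}\label{rothe}
-f_1(c)=-f_2(c)=f_3(c)=k^fc_1c_2-k^bc_3,\qquad k^f,k^b\geq0.
\end{equation}
Local solutions are provided by the theory of Amann \cite{Ama89,Ama93}, and they are
global once they are bounded on bounded time intervals. The problem is to prove this bound.

For constant diffusivities, this was done by Rothe \cite{Rot} for $N\leq5$ and later in
all dimensions; see \cite{Fen} and the survey \cite{Pie}. Diffusivities $d_i(c_i)$ were
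considered for $N=2$ in \cite{MW}. The main theorem of Bothe and Rolland
\cite[Theorem~1]{BR} gives global existence for $N\leq 5$ with general diffusivities and
for $N\leq9$ with diffusivities $d_i(c_i)$. Their proof combines four ingredients: a
regularity lemma for scalar parabolic inequalities with data in $L^1$ or $L^r$, a separate
$L^2$-estimate for the case $d_i(c_i)$, a bootstrap between the three equations, and an
$L^\infty$-theorem of De Giorgi type for the Neumann problem.

Fitzgibbon, Morgan, Tang and Yin \cite{FMTY} later treated a large class of nonlinearities,
including \eqref{rothe} in every dimension, by means of energy functionals built from mixed
polynomials. Their method needs an upper bound for the diffusivities, uniform in $c$. It
therefore does not recover the theorem of \cite{BR}, which allows for instance
$d_i=1+c_i^2$. The recent short proof of Bouton, Desvillettes and Dietert \cite{BDD}
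concerns the four-species system with constant diffusivities and $N\leq3$.

In the present paper, the four ingredients above are replaced by one inequality, which is
derived from integration by parts and the Sobolev embedding. The starting point is that
the forward reaction consumes what it converts. We test the three equations with
$(1+c_1)^\beta$, $(1+c_2)^\beta$ and $(1+c_3)^{\beta/2}$ and add the results. The gain of
$A_3$ can then exceed the loss of $A_1$ and $A_2$ only at points where $c_1c_2\leq 1+c_3$,
and there the reaction is effectively linear. In \cite{BR}, the loss terms enter only the
initial estimates and are dropped in the bootstrap. Keeping them shortens the proof and
raises the admissible dimension to $11$.

Test powers adapted to the stoichiometry are a known device for two species, where they
give exact Lyapunov functionals; see, e.g., \cite[Section~3.1]{CJPT}. The passage from
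high moments to a uniform bound is the iteration of Moser \cite{Mos}; cf.\ also
\cite{Ali}. What appears to be new is the moment inequality \eqref{key} for three species,
and the fact that it can be iterated starting from the mass alone.

Section~\ref{S2} contains the complete proof for a single reaction. As in \cite{BR}, local
existence and the continuation criterion are quoted from Amann. No estimate from \cite{BR}
is used. Section~\ref{S3} extends the argument to networks and recovers
\cite[Theorem~2]{BR}.

\section{The three-species system with variable diffusivities}\label{S2}
\subsection{Global well-posedness up to dimension eleven}
Let $\Omega\subset\R^N$ be open and bounded with boundary of class $C^2$, and write
$Q_T=(0,T)\times\Omega$. We assume that
\begin{equation}\label{hyp}
d_i\in C^{2-}\big([0,+\infty)\times\overline\Omega\times\R^P\big),\qquad d_i\geq\ud>0,
\end{equation}
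where $C^{2-}$ denotes the $C^1$-functions with locally Lipschitz continuous derivatives.
Diffusivities $d_i(c_i)$ are a special case. The initial data satisfy
\begin{equation}\label{data}
c_0\in W^s_p(\Omega,\R^P_+),\qquad p>1,\qquad
\frac Np<s<\min\Big(1+\frac1p,\,2-\frac Np\Big);
\end{equation}
in particular, they are bounded. The notions of solution are those of \cite{BR}.

\begin{defi}
This is a function
$c\in C([0,T);W^s_p(\Omega)^P)\cap C^1((0,T);W^{s-2}_p(\Omega)^P)$ with $c(0)=c_0$ and
\[
\langle\partial_tc_i,v\rangle+\langle d_i(t,x,c)\nabla c_i,\nabla v\rangle
=\langle f_i(c),v\rangle
\]
for all $i$, all $t\in(0,T)$ and all $v\in W^{2-s}_{p/(p-1)}(\Omega)$. It is called
\emph{classical} if its components lie in
$C([0,T)\times\overline\Omega)\cap C^1((0,T);C(\overline\Omega))
\cap C((0,T);C^2(\overline\Omega))$ and \eqref{syst} holds pointwise.
\end{defi}

We quote the local theory in the form in which it is used in \cite{BR}; see
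\cite[Theorems 14.4, 14.6, 15.1, 16.3 and Corollary 14.7]{Ama93} and \cite{Ama89}.
The dependence of $d_i$ on $t$ is accommodated by adjoining a component equal to $t$, as
in \cite[Remark~1]{BR}.

\begin{theoA}
Assume \eqref{hyp} and \eqref{data}. Let $f$ be polynomial and quasi-positive, i.e.\
$f_i(y)\geq0$ whenever $y\in\R^P_+$ and $y_i=0$. Then \eqref{syst} has a unique maximal
weak $W^s_p$-solution $c$, defined on an interval $[0,T^*)$. It is nonnegative and
classical, and it is $C^\infty$ on $(0,T^*)\times\overline\Omega$ if the $d_i$ and
$\partial\Omega$ are smooth. If $T^*<+\infty$, then $c$ is unbounded on $Q_{T^*}$.
\end{theoA}

The following result contains both cases of \cite[Theorem~1]{BR}.

\begin{theo}\label{main}
Let $N\leq11$, let $f$ be given by \eqref{rothe}, and assume \eqref{hyp} and \eqref{data}.
Then \eqref{syst} has a unique global weak $W^s_p$-solution $c$. It is nonnegative and
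classical, and for every $T>0$,
\begin{equation}\label{bound}
\|c\|_{L^\infty(Q_T)^3}\leq C\big(T,\|c_0\|_{L^\infty(\Omega)^3},\Omega,\ud,k^f,k^b\big).
\end{equation}
If the $d_i$ and $\partial\Omega$ are smooth, then
$c\in C^\infty((0,+\infty)\times\overline\Omega;\R^3_+)$.
\end{theo}

\noindent{\it Outline of the proof.} We study the moments $\Phi(\beta)$ of
$\max(1+c_1,1+c_2,\sqrt{1+c_3})$ with respect to the weight $1+c_3$. The energy estimate
bounds a moment of order $\beta^*$ in terms of the moment of order $\beta$ (Step~1). For
$N\leq 11$, the gain $\beta^*-\beta$ stays above a positive constant, so that all moments
are controlled by the mass (Step~2). Letting the order tend to infinity gives the uniform
bound (Step~3).

\subsection{Proof of Theorem \ref{main}}
Let $c$ be the maximal solution from Theorem~A. Fix $\tau<+\infty$, and let
$0<T\leq\tau$ with $T<T^*$. The letter $C$ denotes positive constants which depend only on
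$\tau$, $\|c_0\|_{L^\infty(\Omega)^3}$, $\Omega$, $\ud$, $k^f$ and $k^b$. It suffices to
show that $c_i\leq C$ on $Q_T$. Indeed, if $T^*$ were finite, the choice $\tau=T^*$ would
contradict Theorem~A, and then $T=\tau$ gives \eqref{bound}.

Put $u_i=1+c_i\geq 1$. We use two standard inequalities. First, multiplying the $i$-th
equation by $u_i^{q-1}$, $q>1$, and integrating by parts, we get for $t\leq T$
\begin{equation}\label{energy}
\frac1q\int_\Omega u_i^q(t)+\frac{4\ud\,(q-1)}{q^2}\int_{Q_t}|\nabla u_i^{q/2}|^2
\leq\frac1q\int_\Omega u_i^q(0)+\int_{Q_t}f_i(c)\,u_i^{q-1}.
\end{equation}
Second, let $n>2$, $n\geq N$ and $\gamma=1+2/n$. H\"older's inequality gives
$\int_\Omega|v|^{2\gamma}\leq
\|v\|_{L^2(\Omega)}^{2(\gamma-1)}\|v\|_{L^{2n/(n-2)}(\Omega)}^2$.
By the embedding $H^1(\Omega)\hookrightarrow L^{2n/(n-2)}(\Omega)$ and integration in time,
\begin{equation}\label{sobolev}
\int_{Q_T}|v|^{2\gamma}\leq
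C\Big(\sup_{t\leq T}\int_\Omega v^2(t)+\int_{Q_T}|\nabla v|^2\Big)^{\gamma}.
\end{equation}
In this section we take $n=11$, so that $\gamma=13/11$, and we set $\delta=1/50$. Define
\[
z=\max\big(u_1,u_2,\sqrt{u_3}\,\big),\qquad
L=1+\max_i\|c_{0,i}\|_{L^\infty(\Omega)},\qquad
\Phi(\beta)=L^\beta+\int_{Q_T}z^\beta u_3\quad(\beta\geq0).
\]
The function $\Phi$ is nondecreasing and at least $1$. It is finite because $T<T^*$.

\step{Step 1. The moment inequality.}
We claim that for all $\beta\geq\delta$, with $C$ independent of $\beta$,
\begin{equation}\label{key}
\Phi(\beta^*)\leq C\big(\beta\,\Phi(\beta)\big)^\gamma,
\qquad\mbox{where}\quad\beta^*=(1+\beta)\Big(\gamma-\frac2{2+\beta}\Big).
\end{equation}
Let $p_1=p_2=1+\beta$ and $p_3=1+\beta/2$, and add the three inequalities \eqref{energy}
with $q=p_i$. The reaction terms combine to
\[
\sum_i f_i(c)\,u_i^{p_i-1}=(k^fc_1c_2-k^bc_3)\,B,\qquad
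B=u_3^{\beta/2}-u_1^\beta-u_2^\beta,\qquad |B|\leq2z^\beta.
\]
Where $B\leq0$, this is at most $k^bc_3|B|$. Where $B>0$, it is at most $k^fc_1c_2B$; but
there $u_1,u_2\leq\sqrt{u_3}$, so that $c_1c_2\leq u_3$. Hence, at every point,
\begin{equation}\label{reaction}
\sum_i f_i(c)\,u_i^{p_i-1}\leq2(k^f+k^b)\,z^\beta u_3.
\end{equation}
Each initial term is at most $|\Omega|L^{1+\beta}\leq C\Phi(\beta)$. Since
$1+\delta/2\leq p_i\leq1+\beta$ and $\beta\geq\delta$, both coefficients on the left of
\eqref{energy} are at least $1/(C\beta)$. Thus $v=u_i^{p_i/2}$ makes the bracket in
\eqref{sobolev} at most $C\beta\,\Phi(\beta)$, and we obtain
\begin{equation}\label{U}
\int_{Q_T}U^\gamma\leq C\big(\beta\,\Phi(\beta)\big)^\gamma,
\qquad\mbox{where}\quad U=\max_i u_i^{p_i}.
\end{equation}
Now $z\leq U^{1/(1+\beta)}$ and $u_3\leq U^{2/(2+\beta)}$, and $\beta^*$ was chosen so
that these give $z^{\beta^*}u_3\leq U^\gamma$. Together with
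$L^{\beta^*}\leq L^{\gamma(1+\beta)}\leq C\Phi(\beta)^\gamma$, this proves \eqref{key}.

\step{Step 2. From the mass to all moments.}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{gain}
\beta^*-\beta=(\gamma-1)(2+\beta)+\frac2{2+\beta}-\gamma
\;\geq\;2\sqrt{2(\gamma-1)}-\gamma=\frac4{\sqrt{11}}-\frac{13}{11}>\delta.
\end{equation}
Since $\int_\Omega(c_1+c_3)$ is constant in time, $\Phi(0)\leq C$. The Cauchy--Schwarz
inequality, \eqref{gain} and \eqref{key} then yield
\begin{equation}\label{start}
\Phi(\delta)^2\leq\Phi(0)\,\Phi(2\delta)\leq C\,\Phi(\delta^*)\leq C\,\Phi(\delta)^\gamma.
\end{equation}
As $\gamma<2$, it follows that $\Phi(\delta)\leq C$. By \eqref{key} and \eqref{gain}, a
bound for $\Phi(\beta)$ with $\beta\geq\delta$ gives a bound for $\Phi(\beta+\delta)$.
Hence every moment of fixed order is bounded.

\step{Step 3. The uniform bound.}
We have $\gamma\beta-2\leq\beta^*\leq\gamma\beta+\gamma-1$. With $b=2/(\gamma-1)$, this
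reads
\begin{equation}\label{growth}
\beta^*-b\geq\gamma(\beta-b),\qquad\beta^*+1\leq\gamma(\beta+1).
\end{equation}
The sequence defined by $\beta_0=b+1$ and $\beta_{m+1}=\beta_m^*$ therefore satisfies
$\gamma^m\leq\beta_m\leq(b+2)\gamma^m$. Taking logarithms in \eqref{key}, we find
\[
\frac{\log\Phi(\beta_{m+1})}{\gamma^{m+1}}\leq
\frac{\log\Phi(\beta_m)}{\gamma^m}+\frac{C(m+1)}{\gamma^{m+1}}.
\]
The last terms are summable, and $\Phi(\beta_0)\leq C$ by Step~2. Hence
$\log\Phi(\beta_m)\leq C\gamma^m\leq C\beta_m$ with $C$ independent of $m$, and
\[
\|z\|_{L^\infty(Q_T)}=\lim_{m\to\infty}\|z\|_{L^{\beta_m}(Q_T)}
\leq\sup_m\Phi(\beta_m)^{1/\beta_m}\leq C.
\]
Since $c_i\leq z^2$, the proof is complete.\hfill$\Box$

\begin{rem}
\begin{enumerate}
\item The a priori bound uses no information on the diffusivities other than
$d_i\geq\ud$. The cases $k^f=0$ and $k^b=0$ need no separate treatment.
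\item The restriction on the dimension comes from \eqref{gain} alone: the quantity
$2\sqrt{2(\gamma-1)}-\gamma$ is positive exactly when $n<6+4\sqrt2\approx11.66$. We do not
claim that Theorem~\ref{main} fails for larger $N$.
\end{enumerate}
\end{rem}

\section{Networks of association and dissociation reactions}\label{S3}
Consider now $P$ species and $R\geq1$ reactions
$A_{j_1}+A_{j_2}\rightleftharpoons A_{j_3}$, $j=1,\ldots,R$, where $j_1=j_2$ is allowed.
If $\varepsilon_1,\ldots,\varepsilon_P$ is the canonical basis of $\R^P$, mass action
kinetics gives the quasi-positive field
\begin{equation}\label{network}
f(c)=\sum_{j=1}^R\big(k^f_jc_{j_1}c_{j_2}-k^b_jc_{j_3}\big)
(\varepsilon_{j_3}-\varepsilon_{j_1}-\varepsilon_{j_2}),\qquad k^f_j,k^b_j\geq0.
\end{equation}
As in \cite{BR}, we assume that there are molar masses $e_1,\ldots,e_P>0$ with
\begin{equation}\label{masses}
e_{j_1}+e_{j_2}=e_{j_3}\qquad(j=1,\ldots,R).
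\end{equation}
We normalize them by $\min_ie_i=1$ and put $\rho=\max_ie_i\geq2$.

\begin{theo}\label{th2}
Assume \eqref{hyp}, \eqref{data}, \eqref{network} and \eqref{masses}. The conclusions of
Theorem~\ref{main} hold for \eqref{syst} in each of the following cases:
\begin{enumerate}[\quad(i)]
\item $N\leq4$;
\item $N\leq6$ and $d_i=d_i(c_i)$ for all $i$;
\item $N<2(\sqrt\rho+1)/(\sqrt\rho-1)$.
\end{enumerate}
The constant in \eqref{bound} now depends also on the network and, in case (ii), on the
functions $d_i$.
\end{theo}

Cases (i) and (ii) were proved in \cite[Theorem~2]{BR} for $N\leq3$ and $N\leq5$,
respectively. Case (iii) follows from the argument of Section~\ref{S2} alone. In cases (i)
and (ii), the gain $\beta^*-\beta$ may be negative for intermediate values of $\beta$. We
bridge this range by treating the species in order of increasing mass, an idea taken from
\cite{BR}.

\medskip\noindent{\bf Proof.}
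We keep $\tau$, $T$, $u_i$ and $L$ from Section~\ref{S2}. Take $n=4$ in case (i), $n=6$ in
case (ii), and in case (iii) any $n>2$ with $N\leq n<2(\sqrt\rho+1)/(\sqrt\rho-1)$. Let
$\gamma=1+2/n<2$ and
\[
z=\max_iu_i^{1/e_i},\qquad w=\max_iu_i,\qquad
\Phi(\beta)=L^\beta+\int_{Q_T}z^\beta w,\qquad
\beta^*=(1+\beta)\Big(\gamma-\frac\rho{\rho+\beta}\Big).
\]
Since $\beta^*\to\gamma-1>0$ as $\beta\to0$, we can fix $\delta\in(0,1)$ with
$\delta^*\geq2\delta$.

\step{Step 1. The moment inequality.}
Let $\beta\geq\delta$ and $p_i=1+\beta/e_i$. The $j$-th reaction contributes
\[
\big(k^f_jc_{j_1}c_{j_2}-k^b_jc_{j_3}\big)B_j,\qquad
B_j=u_{j_3}^{\beta/e_{j_3}}-u_{j_1}^{\beta/e_{j_1}}-u_{j_2}^{\beta/e_{j_2}},
\qquad|B_j|\leq2z^\beta,
\]
to $\sum_if_i(c)u_i^{p_i-1}$. Where $B_j>0$, we have
$c_{j_1}c_{j_2}\leq u_{j_3}^{(e_{j_1}+e_{j_2})/e_{j_3}}=u_{j_3}$. So the sum is at most
$Cz^\beta w$, as in \eqref{reaction}. Because $1+\delta/\rho\leq p_i\leq1+\beta$, estimate
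\eqref{U} follows as before. Moreover $z\leq U^{1/(1+\beta)}$ and
$w\leq U^{\rho/(\rho+\beta)}$, whence $z^{\beta^*}w\leq U^\gamma$. Thus \eqref{key} holds
with the present $\Phi$ and $\beta^*$. Finally, $\Phi(0)\leq C$ because
$\int_\Omega\sum_ie_ic_i$ is conserved, and \eqref{start} gives $\Phi(\delta)\leq C$.

\step{Step 2. Every moment of fixed order is bounded.}
In case (iii), the inequality $(1+\beta)(\rho+\beta)\geq(1+\sqrt\rho)^2\beta$ shows that
\[
\beta^*-\beta=(1+\beta)\Big(\frac2n-\frac{(\rho-1)\beta}{(1+\beta)(\rho+\beta)}\Big)
\geq\frac2n-\frac{\sqrt\rho-1}{\sqrt\rho+1}>0,
\]
so it suffices to apply \eqref{key} finitely many times.

In cases (i) and (ii), we first show that $w$ is bounded in $L^{(n+2)/4}(Q_T)$. In case (i)
we have $(n+2)/4=\gamma$, and the bound follows from \eqref{U} with $\beta=\delta$. In case
(ii) we need the $L^2$-estimate of \cite[Proposition~6.1]{Pie} and \cite[Lemma~2]{BR},
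which we reprove in its familiar $H^{-1}$ form. We may assume that $\Omega$ is connected.
The functions
\[
W=\sum_ie_ic_i,\qquad V=\sum_ie_i\int_0^{c_i}d_i(y)\,dy\;\geq\;\ud\,W
\]
satisfy $\partial_tW=\Delta V$ and $\partial_\nu V=0$, so the spatial mean $\overline W$ is
constant. Let $\psi(t)$ be the solution of $-\Delta\psi=W-\overline W$,
$\partial_\nu\psi=0$ with mean zero. Then
\[
\frac12\frac d{dt}\int_\Omega|\nabla\psi|^2=\int_\Omega\psi\,\Delta V
=-\int_\Omega V(W-\overline W),
\qquad\mbox{hence}\quad\int_{Q_T}V(W-\overline W)\leq C.
\]
Pointwise, $V(W-\overline W)\geq\frac12\ud\,W^2-C$: this is clear where
$W\geq2\overline W$, and elsewhere $W$ and $V$ are bounded by $C$. So $W$, and with it $w$,
is bounded in $L^2(Q_T)$.

Next, suppose that $w$ is bounded in $L^r(Q_T)$ for some $r\geq(n+2)/4$. We show by
induction on the mass $e_i$ that each $u_i$ is bounded in $L^{2r}(Q_T)$. By \eqref{masses},
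a species is produced quadratically only from lighter ones, so that
\[
f_i(c)\leq g_i:=C\Big(w+\sum_{l:\,e_l<e_i}u_l^2\Big),
\]
and $g_i$ is bounded in $L^r(Q_T)$ by the induction hypothesis. Let $q=2r-1>1$. The
condition $r\geq(n+2)/4$ means that $\gamma q\geq2r$. Hence \eqref{energy},
\eqref{sobolev} and H\"older's inequality give, with constants depending on $r$,
\[
\|u_i\|_{L^{2r}(Q_T)}^q\leq C\|u_i\|_{L^{\gamma q}(Q_T)}^q
\leq C\Big(1+\|g_i\|_{L^r(Q_T)}\|u_i\|_{L^{2r}(Q_T)}^{q-1}\Big).
\]
This bounds $u_i$ in $L^{2r}(Q_T)$. Doubling $r$ repeatedly, we bound $w$ in every
$L^r(Q_T)$ with $r<+\infty$. Since $z\leq w$, each $\Phi(\beta)$ is bounded.

\step{Step 3. The uniform bound.}
We have $\gamma\beta-\rho\leq\beta^*\leq\gamma\beta+\gamma-1$, so \eqref{growth} holds with
$b=\rho/(\gamma-1)$. Step~3 of Section~\ref{S2} now applies without change and gives
$z\leq C$ on $Q_T$. As $c_i\leq z^\rho$, Theorem~A concludes the proof.\hfill$\Box$

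\begin{exam}
The enzyme reaction $A_1+A_2\rightleftharpoons A_3\rightleftharpoons A_1+A_4$ satisfies
\eqref{masses} with $e=(1,1,2,1)$. Here $\rho=2$, and case (iii) gives global existence for
general diffusivities and $N\leq11$. For the polymerization
$A_j+A_1\rightleftharpoons A_{j+1}$, $j=1,\ldots,R$, one can take $e_i=i$, and cases (i)
and (ii) apply for every $R$.
\end{exam}

\end{document}
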